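\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Regular superintegrable quantum systems of arbitrary order and dimension: separability, exceptional Hermite polynomials and ladder operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schr\"odinger operators on $\R^n$, $n\ge2$, are considered whose potential is real, meromorphic on $\C^n$ and free of real poles. Such an operator is proved to separate in Cartesian coordinates whenever it is maximally superintegrable or has $2n$ independent ladder operators. Nothing is assumed about the orders or the leading terms of these operators, nor about the growth of the potential. In particular, every supersymmetric partner of the $n$-dimensional harmonic oscillator in this class is separable. A complete classification of the nonsingular rational superintegrable potentials follows, in all dimensions and at all orders. The confining ones are exactly the sums of the oscillator extensions associated with exceptional Hermite polynomials, with commensurate frequencies.
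\end{abstract}

\section{Introduction}

The rational extensions of the one-dimensional harmonic oscillator are by now well understood. The two-step extensions and their ladder operators were built by Marquette and Quesne \cite{MQ} by means of supersymmetric quantum mechanics (SUSYQM). The general ones, whose wavefunctions involve Hermite exceptional orthogonal polynomials (EOP), were classified in \cite{GGM} on the basis of a theorem of Oblomkov \cite{Obl}. Ladder operators in one dimension are more generally related to periodic dressing chains and Painlev\'e equations \cite{VS}.

One of the motivations of \cite{MQ} was the construction of superintegrable systems. A sum of one-dimensional Hamiltonians with ladder operators of commensurate steps has additional integrals of motion, in general of high order. Infinite families of systems were obtained from EOP in this way \cite{MQ2}.

The converse problem is to find all superintegrable systems \cite{MPW}. For integrals of order higher than two, it has mostly been studied in the plane, for potentials assumed from the outset to separate in Cartesian or polar coordinates. There are classifications at low orders \cite{Gravel,MSW1} and general results at arbitrary order \cite{MSW2,EWY,ELW,MP}. The exotic potentials found in these works are conjectured always to have the Painlev\'e property \cite{MW}.

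Separability is, however, a true restriction. The Calogero model does not separate in Cartesian coordinates, nor do the multidimensional Darboux transforms of the oscillator studied by Chalykh and Oblomkov \cite{CO}. Post and Winternitz \cite{PW} found a planar system that separates in no coordinates at all. All these potentials are singular somewhere in real space.

The aim of this paper is to show that, for meromorphic potentials, such singularities are unavoidable. Without them, maximal superintegrability forces Cartesian separability, whatever the dimension and the orders of the integrals. A second aim is to deduce that the construction from Hermite EOP yields every nonsingular rational superintegrable potential other than polynomials of degree at most two.

Several earlier ideas enter the proof. Berest and Veselov \cite{BV} showed that potentials intertwined with the Laplacian have their poles on hyperplanes, where the locus conditions of \cite{DG,CFV} hold. Taniguchi \cite{Tan} related inverse-square poles to the reflection symmetry of integrals with constant leading terms. Muller \cite{Mul} read the first locus condition as a balance of forces. We also use rescaling in the manner of Wiman--Valiron and Zalcman \cite{Hay,Zal}, and the straight-line orbits that served in \cite{MPY} to obtain necessary conditions for classical superintegrability.

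Section 2 recalls the standard construction and states the results. The complex poles of the potential are determined in section 3. Its growth is studied in section 4, where separability is proved. Section 5 deals with rational potentials and ladder operators, and section 6 concludes. The longer proofs are placed in two appendices.

\section{Integrals of motion and ladder operators in $n$ dimensions}

Throughout, $H=-\Delta+V(x)$ acts on $\R^n$ with $n\ge2$. We call $V$ \emph{regular} if it is meromorphic on $\C^n$, its polar set does not meet $\R^n$, and it is real on $\R^n$. This class contains the nonsingular real potentials built from rational or elliptic functions, from the transcendents $P_{\rm I}$, $P_{\rm II}$, $P_{\rm IV}$, or from SUSYQM transformations of the oscillator with arbitrary seed solutions.

A differential operator $L$ with smooth coefficients on $\R^n$ is a \emph{symmetry} if $P(\ad_H)L=0$ for some nonzero polynomial $P$. Integrals of motion, $[H,L]=0$, and ladder operators, $[H,L]=\lambda L$ with $\lambda\ne0$, are the main examples. The symmetries form an algebra $\mathcal A$. Operators $L_1,\dots,L_r$ are called \emph{independent} if the monomials $L_1^{a_1}\cdots L_r^{a_r}$ are linearly independent. This holds in particular if their principal symbols are functionally independent. We consider two properties:
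\begin{itemize}
\item[(S)] $H$ has $2n-1$ independent integrals of motion, i.e., it is maximally superintegrable.
\item[(L)] $H$ has $2n$ independent symmetries.
\end{itemize}
No commutativity among these operators is required.

\subsection{The standard construction and its converse}

Let $H_0$ have a polynomial potential of degree at most two. Every operator $F$ with polynomial coefficients is then a symmetry of $H_0$. Suppose that $H$ is a SUSYQM partner of $H_0$, so that $HQ=QH_0$ for some differential operator $Q\ne0$. With $Q^t$ the formal transpose, we have
\begin{equation}
[H,QFQ^t]=Q[H_0,F]Q^t. \label{dress}
\end{equation}
By lemma \ref{count} below, $H$ therefore satisfies (L), and it satisfies (S) if $H_0$ does.

In one dimension, the Hermite EOP correspond to the partners
\begin{equation}
v(x)=x^2-2\frac{d^2}{dx^2}\log\mathcal W({\rm H}_{k_1},\dots,{\rm H}_{k_r}),\qquad \prod_{i=1}^r(j-k_i)\ge0\quad(j=0,1,2,\dots). \label{KA}
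\end{equation}
Here $\mathcal W$ is a Wronskian of Hermite polynomials of distinct degrees, and $r=0$ is allowed. The inequalities are the Krein--Adler criterion for $\mathcal W$ to have no real zero \cite{Adler,GGM}. Up to a constant, the potentials of \cite{MQ} are of this form.

Our results are the following.

\begin{theorem}\label{main}
If $V$ is regular and $H$ satisfies {\rm(S)} or {\rm(L)}, then in suitable real Cartesian coordinates
\begin{equation}
V(x)=v_1(x_1)+\dots+v_n(x_n). \label{sep}
\end{equation}
In particular, this holds for every regular SUSYQM partner, of any order, of an $n$-dimensional harmonic oscillator.
\end{theorem}

\begin{theorem}\label{rational}
Let $V$ be a real rational function without poles on $\R^n$. Then {\rm(L)} holds if and only if $V$ takes the form \eqref{sep} in some Cartesian coordinates, with each $v_i(x)$ equal to
\begin{itemize}
\item[(i)] a real polynomial $\omega_i^2x^2+\beta_ix+\gamma_i$, where $\omega_i^2\in\R$, or
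\item[(ii)] $\omega_i\,v(\sqrt{\omega_i}\,x)+\gamma_i$, where $\omega_i>0$ and $v$ is one of the potentials \eqref{KA}.
\end{itemize}
Property {\rm(S)} holds if and only if, in addition, the $\omega_i$ are all zero, or are all nonzero with rational ratios.
\end{theorem}

\begin{theorem}\label{ladder}
Let $V$ be regular. Then $H$ has $2n$ independent ladder operators if and only if $V$ takes the form \eqref{sep} and every $h_i=-\partial_i^2+v_i$ has a ladder operator. Property {\rm(L)} holds if and only if $V$ takes the form \eqref{sep} and every $h_i$ has a symmetry that does not commute with it. Moreover, {\rm(S)} implies {\rm(L)}.
\end{theorem}

The Calogero model shows that real poles must be excluded in theorem \ref{main}, and the Toda chain shows that integrability would not suffice. Reality is needed too. For $V=(x_1+{\rm i}x_2)^3$, the map $\ad_H$ is locally nilpotent on operators with polynomial coefficients, so that (L) holds.

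\subsection{Determining equations}

Write $L=\ell(x,\partial)$ with derivatives on the right, and let $\ell_j(x,p)$ be the part of $\ell(x,p)$ of degree $j$ in $p$. On symbols,
\begin{equation}
-\ad_H=2X+\Delta+\sum_{\alpha\ne0}\frac{\partial^\alpha V}{\alpha!}\,\partial_p^\alpha,\qquad X=p\cdot\partial_x. \label{ad}
\end{equation}
The operators $X$ and $x\cdot\partial_p$ generate $\mathfrak{sl}_2$, so $X^k$ is injective on polynomials of bidegree $(j+k,j)$ in $(x,p)$. Applied to Taylor expansions, this gives the usual property of Killing equations:
\begin{itemize}
\item[(K)] If $u(x,p)$ is a form of degree $j$ in $p$, then the $x$-derivatives of order $j+k$ of its coefficients are fixed linear combinations of derivatives of the coefficients of $X^ku$.
\end{itemize}

Let $L\in\mathcal A$ have order $N$, and let $k=\deg P$. The equation $P(\ad_H)L=0$ expresses $X^k\ell_j$ in terms of $V$ and the $\ell_i$ with $i>j$. The potential does not occur in it for $j=N$ or $N-1$. Hence $\ell_N$ and $\ell_{N-1}$ are polynomials, and the other $\ell_j$ follow by quadratures. In particular, $L$ can be continued analytically along every path avoiding the poles of $V$.

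Let $\mathcal A_N$ be the space of symmetries $L$ such that all $\ad_H^kL$, $k\ge0$, have order at most $N$. These spaces exhaust $\mathcal A$, and $\mathcal A_N\mathcal A_M\subset\mathcal A_{N+M}$. Let $\mathcal I_N\subset\mathcal A_N$ be the subspace of integrals. If $L\in\mathcal A_N$ has order $j$, its principal symbol is annihilated by $X^{N-j+1}$. By (K), it is then a polynomial of total degree at most $2N$. Thus $\dim\mathcal A_N=O(N^{2n})$.

We use two standard facts about algebras of polynomials.
\begin{itemize}
\item In a subalgebra of transcendence degree $r$, the elements of degree at most $N$ span a space of dimension $O(N^r)$. Indeed, their leading exponents lie in a lattice of rank at most $r$.
\item The kernel of a locally nilpotent derivation of a domain of transcendence degree $r$ has transcendence degree at least $r-1$.
\end{itemize}

\begin{lemma}\label{count}
Properties {\rm(S)} and {\rm(L)} are equivalent to $\dim\mathcal I_N\ge cN^{2n-1}$ and $\dim\mathcal A_N\ge cN^{2n}$, respectively, for some $c>0$ and all $N$. In either case there are symmetries whose principal symbols $K_1,\dots,K_{2n-1}$ are real, algebraically independent, and satisfy $XK_j=0$.
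\end{lemma}

\begin{proof}
Counting monomials gives the bounds. Conversely, by the first fact, the bounds give $2n-1$ integrals, or $2n$ symmetries, with algebraically independent principal symbols. The principal symbols of $\mathcal A$ span a graded algebra that is stable under complex conjugation and under the locally nilpotent derivation $X$. The second fact completes the proof.
\end{proof}

In sections 3 and 4, we assume that $V$ is regular and that (S) or (L) holds, and we fix such $K_j$. At a generic point, their Hamiltonian vector fields span the tangent space to the level set of $p^2$. This has two consequences:
\begin{itemize}
\item[(C1)] A holomorphic function that Poisson commutes with all the $K_j$ is locally independent of $x$.
\item[(C2)] The $K_j$ are not all invariant under the translations along a vector $e\ne0$. Otherwise $e\cdot p$ would be a function of $p^2$, which is false for $n\ge2$.
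\end{itemize}

\section{Complex singularities of the potential}

\subsection{Shape and nature of the poles}

\begin{proposition}\label{flat}
The polar set of $V$ is a locally finite union of hyperplanes $e\cdot x=c$, where $e$ is a real unit vector and $c\notin\R$.
\end{proposition}

\begin{proof}
Let $L$ be a symmetry of order $N$ with principal symbol $K=K_j$. Since $XK=0$, the symmetry $[H,L]$ has order at most $N$. Its symbol is therefore polynomial in degree $N-1$. By \eqref{ad},
\begin{equation}
2X\ell_{N-2}+\nabla V\cdot\partial_pK\quad\text{is a polynomial.} \label{lin}
\end{equation}

Suppose that a component $S$ of the polar set is not a hyperplane. In a small ball $B$ around a generic point $x_0\in S$, we have $V=u/\varphi^d$ with $u\ne0$ and ${\rm d}\varphi\ne0$. There is also a direction $p_0$ such that $\varphi(x_0+sp_0)$ has a zero of order exactly two at $s=0$. A generic nearby line $x+sp$ meets $S$ at two points $s_\pm$ close to $0$.

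Let $\Gamma$ be a figure-eight contour, positive around $s_+$ and negative around $s_-$, and put
\[
\rho(x,p)=\oint_\Gamma V(x+sp)\,ds.
\]
As $\pi_1(B\setminus S)=\mathbb Z$, this contour is contractible in $B\setminus S$, so $\ell_{N-2}$ is single-valued along it. The free flow is canonical and preserves $K$. Integrating \eqref{lin} over $\Gamma$ therefore gives $\{K,\rho\}=0$. By (C1), $\rho$ does not depend on $x$.

Now take $p=p_0$ and let $x\to x_0$ transversally to $S$. After a shift of $s$, we have $V(x+sp_0)=\tilde u(s,x)/(s^2-b)^d$, where $b\to0$ and $\tilde u(0,x_0)\ne0$. The residues at $s=\pm\sqrt b$ are asymptotic to $\pm Cb^{1/2-d}$ with $C\ne0$. Hence $\rho$ is unbounded, a contradiction.

Finally, a complex hyperplane contains real points unless it has the stated form.
\end{proof}

Let $\Pi$ be the polar hyperplane $e\cdot x=c$. At least one $K_j$ fails to be invariant under the reflection in $\Pi$. Otherwise the $K_j$, being real, would also be invariant under the reflection in the hyperplane $e\cdot x=\bar c$. They would then be invariant under the translation by $2(c-\bar c)e\ne0$. Being polynomials, they would be invariant under all translations along $e$, contrary to (C2).

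This observation is the starting point of appendix A, where we prove the following. Put $t=e\cdot x-c$, and let $y$ denote Cartesian coordinates on $\Pi$.

\begin{proposition}\label{locus}
Near a generic point of $\Pi$,
\begin{equation}
V=\frac{m(m+1)}{t^2}+\sum_{j\ge0}V_j(y)t^j,\qquad V_1=V_3=\dots=V_{2m-1}=0, \label{loc}
\end{equation}
where $m$ is a positive integer, bounded independently of $\Pi$.
\end{proposition}

\subsection{Relative position of the polar hyperplanes}

\begin{proposition}\label{orth}
Any two polar hyperplanes are parallel or orthogonal.
\end{proposition}

\begin{proof}
Call two hyperplanes oblique if they are neither. Suppose that two polar hyperplanes are oblique, and let $x_0$ be the real part of a common point. The polar hyperplanes cut out real hyperplanes in the slice $x_0+{\rm i}\R^n\simeq\R^n$. These form a locally finite family $\mathcal F$ that is symmetric about the origin. No member of $\mathcal F$ contains the origin.

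Among the members oblique to some other member, let $\Pi_0$ be one nearest to the origin. Choose coordinates $(t,w)\in\R\times\R^{n-1}$ in the slice such that $\Pi_0=\{t=a\}$ with $a>0$. A member oblique to $\Pi_0$ meets it in a set
\[
\{t=a,\ f\cdot w=u\},\qquad |f|=1,\quad u\ge0.
\]
Choose one with $u$ minimal. Apart from $\Pi_0$, the polar hyperplanes containing this set have equations $f\cdot w-u=\kappa_j(t-a)$. The $\kappa_j$ are real and not all zero.

Near a generic point of this set, $V$ is the sum of a holomorphic function and of the principal parts in \eqref{loc}. The third-order pole in the condition $V_1=0$ on $\Pi_0$ therefore gives
\[
\sum_jm_j(m_j+1)\,\kappa_j(1+\kappa_j^2)=0.
\]
Hence one of these hyperplanes, say $\Pi_1$, has $\kappa>0$. It is oblique to $\Pi_0$.

If $\kappa a\ge u$, then $\Pi_1$ contains the point $(a-u/\kappa,0)$, and so it is strictly nearer to the origin than $\Pi_0$. If $\kappa a<u$, then $-\Pi_1\in\mathcal F$ meets $\Pi_0$ in $f\cdot w=2\kappa a-u$, and $|2\kappa a-u|<u$. Both cases contradict our choices.
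\end{proof}

After a rotation, all polar hyperplanes thus have the form $x_i=c$. By \eqref{loc}, the mixed derivatives
\begin{equation}
G_{ij}=\partial_i\partial_jV,\qquad i\ne j,
\end{equation}
are entire, and $G_{ij}$ vanishes on every polar hyperplane $x_i=c$. It remains to control these entire functions.

\section{Growth of the potential and separation of variables}

\subsection{Classical limits}

For an entire function $W$ on $\C^n$, let $D_W=2X+\nabla W\cdot\partial_p$ be the Hamiltonian vector field of $p^2-W$. By an integral of $W$ we mean a solution of $D_Wu=0$ that is polynomial in $p$ and entire in $x$. We call $W$ \emph{classically superintegrable} if its integrals of degree at most $N$ in $p$ span a space of dimension at least $cN^{2n-1}$. As in lemma \ref{count}, there are then $2n-1$ integrals with algebraically independent leading terms. The dimensions are unchanged by complex Euclidean motions, by dilations, and by multiplying $W$ by a nonzero constant.

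\begin{lemma}\label{limit}
Let $V=U(x')+U''(x'')$, where $x'\in\C^{n'}$ and $1\le n'\le n$. Suppose that the Taylor coefficients at $\zeta=0$ of $U(a_\nu+\varepsilon_\nu\zeta)/M_\nu$ converge to those of an entire function $W$, and that
\begin{equation}
\varepsilon_\nu^2M_\nu\to\infty,\qquad \varepsilon_\nu^{-2}M_\nu\to\infty. \label{scales}
\end{equation}
Then $W$, regarded as a function on $\C^n$, is classically superintegrable. The second condition in \eqref{scales} is not needed if $n'=n$ and {\rm(S)} holds.
\end{lemma}

\begin{proof}
We drop the index $\nu$ on $a$, $\varepsilon$, $M$. Continue the symmetries to the point $(a,0)$ and substitute
\[
x'=a+\varepsilon\zeta',\quad x''=\zeta'',\quad p'=\sqrt M\,\eta',\quad p''=\varepsilon^{-1}\sqrt M\,\eta''.
\]
By \eqref{ad}, $-\varepsilon M^{-1/2}\ad_H$ becomes an operator $D_\nu$ whose coefficients converge to those of $D_W$ as Taylor series. Its only term raising the degree in $\eta$ is exactly $2\eta\cdot\partial_\zeta$.

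Assume (L) and fix $N$. The transformed space $\mathcal A_N$ is annihilated by $P_\nu(D_\nu)$, where the $P_\nu(\lambda)$ are monic of a fixed degree $k$ and tend to $\lambda^k$. By (K) and downward induction on the degree in $\eta$, an element of this space is determined by its $(N+k)$-jet at $\zeta=0$. Moreover, each of its Taylor coefficients is bounded in terms of that jet, uniformly in $\nu$.

Choose bases with orthonormal jets and pass to a subsequence. We obtain a space, of dimension $\dim\mathcal A_N$, of formal series $u$ such that $D_W^ku=0$ and all $D_W^ju$ have degree at most $N$ in the momenta. By (K), these series are entire, and their leading terms are polynomials of degree at most $2N$. The algebra on which $D_W$ is locally nilpotent thus has transcendence degree at least $2n$. The kernel of $D_W$ then has transcendence degree at least $2n-1$, as required.

Under (S), the same argument applies to $\mathcal I_N$ with $P_\nu(\lambda)=\lambda$.
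\end{proof}

The same compactness argument shows that if $W$ is classically superintegrable, then so is every locally uniform limit of functions $c_\nu W(x+a_\nu)$ with $c_\nu\ne0$.

The limits that will occur are excluded by the next two lemmas, which are proved in appendix B.

\begin{lemma}\label{expo}
The following potentials are not classically superintegrable:
\begin{itemize}
\item[(a)] $W=e^{\xi\cdot x}$, where $\xi\in\C^n$ and $\xi\cdot\xi\ne0$;
\item[(b)] any entire $W\ne0$ that is real on $\R^n$ and satisfies $|W(x)|\le C\exp(\Re x_1+2|\Im x|)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{poly}
A nonzero real homogeneous polynomial of degree $d\ge3$ is not classically superintegrable.
\end{lemma}

\subsection{Separation of variables}

Let $I$ be the set of indices $i$ such that $G_{ij}\not\equiv0$ for some $j\ne i$. Then
\[
V=U(x')+\sum_{i\notin I}v_i(x_i),\qquad x'=(x_i)_{i\in I}.
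\]
We may suppose that $I$ is not empty.

\begin{proposition}\label{Urat}
The function $U$ is rational.
\end{proposition}

\begin{proof}
We use the real norm $\|z\|=|z|+2|\Im z|$, both on $\C^{|I|}$ and on $\C$. It is chosen so that its complex gradient stays away from the isotropic cone at nonreal points.

Let $\mu(R)$ be the number of polar hyperplanes $z_i=c$ of $U$ with $\|c\|\le R$, and let $S_R$ be the sum of their principal parts. Then $F_R=U-S_R$ is holomorphic on $\|z\|\le R$ and real at real points. For a positive integer $\nu$, put
\[
w(r)=\left(\frac{1-r/R}{1+r}\right)^{\nu},\qquad \Theta=\max_{\|z\|\le R}w(\|z\|)\,|F_R(z)|.
\]
Suppose that $U$ is not rational.

\emph{Step 1: for each $\nu$, there is $R\ge\nu$ such that}
\begin{equation}
\Theta\ge\bigl(R+\mu(R)\bigr)^\nu. \label{theta}
\end{equation}

If all $G_{ij}$ are polynomials, then $U$ has finitely many polar hyperplanes, because a nonzero $G_{ij}$ vanishes on each of them. For large $R$, $F_R$ is then a fixed transcendental entire function. Its maximum on $\|z\|\le R/2$ outgrows every power of $R$, which gives \eqref{theta}.

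Otherwise, let $T(r)=\log\max_{i\ne j}\max_{\|z\|\le r}|G_{ij}|$, so that $T(r)/\log r\to\infty$. By Borel's growth lemma, there are arbitrarily large $r$ with $T(r+3\delta)\le2T$, where $T=T(r)$ and $\delta=1/T$. Take $R=r+\delta$. Since $G_{ij}=\partial_i\partial_jF_R$, Cauchy's estimates give a point of $\|z\|\le r+\delta/2$ where $|F_R|\ge c\delta^2e^T$. Hence
\[
\Theta\ge e^T(rT)^{-C_\nu}.
\]

For each $i\in I$, some derivative of some $G_{ij}$ in the variables other than $z_i$ is nonzero on the $z_i$-axis. This fixed entire function of $z_i$ vanishes at all the poles $c$ in that direction, and its modulus is at most $e^{CT}$ on $\|z_i\|\le r+2\delta$. By Harnack's inequality, the Green function of this convex domain, with pole at $0$, is at least $(\delta/r)^C$ on $\|z_i\|\le R$. The Poisson--Jensen formula then gives $\mu(R)\le(rT)^{C'}$. As $rT=e^{o(T)}$, inequality \eqref{theta} holds for large $r$.

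\emph{Step 2: rescaling.} Let $\nu\to\infty$, with $R$ as in step 1. Let $a$ be a point where $\Theta$ is attained, and put
\[
M=|F_R(a)|,\qquad r_0=\|a\|,\qquad \frac1\varepsilon=\frac{\nu}{1+r_0}+\frac{\nu}{R-r_0}.
\]
On $\|z\|\le1$ we have $|F_R|\le C(1+\mu(R))$, so $r_0>1$ for large $\nu$. Consequently $\varepsilon/|a|\to0$. By \eqref{theta} and $M=\Theta/w(r_0)$, the numbers $R$, $\mu(R)$ and $(1-r_0/R)^{-1}$ are at most $M^{1/\nu}$. Thus $M\to\infty$, and
\begin{equation}
\nu,\quad \mu(R),\quad \varepsilon,\quad 1/\varepsilon\quad\text{are all at most }M^{o(1)}. \label{small}
\end{equation}
In particular, \eqref{scales} holds.

At $r_0$, the function $\log w$ has derivative $-1/\varepsilon$. Within a distance $O(\varepsilon)$ of $r_0$, its second derivative is $O(\nu^{-1}\varepsilon^{-2})$. The choice of $a$ therefore gives, locally uniformly in $\zeta$,
\begin{equation}
\frac{|F_R(a+\varepsilon\zeta)|}{M}\le\exp\left(\frac{\|a+\varepsilon\zeta\|-\|a\|}{\varepsilon}+o(1)\right). \label{bound}
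\end{equation}
Along a subsequence, $F_R(a+\varepsilon\zeta)/M$ converges to an entire function $W$ with $|W(0)|=1$, and one of two cases occurs.

Suppose first that $|\Im a|/\varepsilon\to\infty$. The exponent in \eqref{bound} then tends to $\Re(\xi\cdot\zeta)$, where
\[
\xi=\lim\left(\frac{\bar a}{|a|}-2{\rm i}\frac{\Im a}{|\Im a|}\right).
\]
By Liouville's theorem, $W$ is a multiple of $e^{\xi\cdot\zeta}$. Since $|\Re\xi|\le1$ and $|\Im\xi|\ge2$, we have $\xi\cdot\xi\ne0$. This is case (a) of lemma \ref{expo}.

Suppose next that $|\Im a|/\varepsilon$ is bounded. We then replace $a$ by $\Re a$, which translates $W$. The new limit is nonzero and real at real points. It is bounded by $C\exp(e\cdot\Re\zeta+2|\Im\zeta|)$, where $e=\lim a/|a|$ is a real unit vector. After a rotation, this is case (b).

\emph{Step 3: the poles are negligible.} Move $a$ by $O(\varepsilon/\nu)$ so that its distance from the $\mu(R)$ subtracted hyperplanes is at least $\varepsilon/(\nu(1+\mu(R)))$. This does not change $W$. The integers $m$ in \eqref{loc} are bounded, so by \eqref{small} each Taylor coefficient of $S_R(a+\varepsilon\zeta)/M$ is at most $M^{-1+o(1)}$. Lemma \ref{limit} thus applies to $U=F_R+S_R$, and $W$ is classically superintegrable. This contradicts lemma \ref{expo}.
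\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By proposition \ref{Urat}, $U$ is a polynomial plus finitely many principal parts. Suppose that the polynomial has degree $d\ge3$. Apply lemma \ref{limit} with $a_\nu=(\nu,\dots,\nu)$, $\varepsilon_\nu=\nu$ and $M_\nu=\nu^d$. The limit is a translate of the homogeneous part of degree $d$, which contradicts lemma \ref{poly}.

Hence $d\le2$, and the $G_{ij}$ are constants. For each $i\in I$ one of them is nonzero, so there is no polar hyperplane $x_i=c$. Thus $U$ is a real quadratic polynomial, which a rotation of the variables $x'$ separates. The assertion on SUSYQM partners follows from \eqref{dress}.
\end{proof}

\section{Rational extensions and ladder operators}

\subsection{Classification of the rational potentials}

We now prove theorem \ref{rational}. Assume (S) or (L), so that \eqref{sep} holds. The degree argument just given also applies with $U=V$. Each $v_i$ is therefore of the form $q+u$, where $q=\omega^2x^2+\beta x+\gamma$ is real and
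\[
u(x)=\sum_j\frac{g_j}{(x-c_j)^2},\qquad g_j=m_j(m_j+1)>0.
\]
By \eqref{loc}, the residue of $u^2$ at $c_j$ is $-2g_jq'(c_j)$. Closing the contour in the upper half-plane and taking real parts, we find
\begin{equation}
\int_{-\infty}^{\infty}u^2\,dx=8\pi\omega^2\sum_{\Im c_j>0}g_j\Im c_j.
\end{equation}
Either $u=0$, which is case (i), or $\omega^2>0$.

In the second case, we may normalize $q$ to $x^2$. Conditions \eqref{loc} mean that all solutions of the Schr\"odinger equation are meromorphic, at every energy \cite{DG}. Oblomkov's theorem \cite{Obl} states that a potential $x^2+u$ with this property, where $u$ is rational and vanishes at infinity, has the Wronskian form in \eqref{KA}. Since there are no real poles, the Krein--Adler inequalities hold, and we are in case (ii).

Conversely, a sum of such potentials is intertwined, by the product of the one-dimensional supercharges, with a Hamiltonian $H_0$ whose potential has degree at most two. Hence (L) holds.

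If (S) holds, lemma \ref{limit} with $\varepsilon_\nu=\nu$ and $M_\nu=\nu^2$ shows that $W=\sum_i\omega_i^2x_i^2$ is classically superintegrable. Its integrals are polynomials, by (K). The linear field $D_W$ has eigenvalues $\pm2\omega_i$ and a Jordan block for each vanishing $\omega_i$. Its generic orbit is thus an algebraic curve only under the stated condition on the $\omega_i$.

Under that condition, the classical flow of $H_0$ is either unipotent, or linear and diagonalizable with commensurate eigenvalues occurring in opposite pairs. In both cases it has $2n-1$ algebraically independent polynomial integrals. Weyl quantization maps polynomial integrals injectively to integrals of $H_0$. By lemma \ref{count} and \eqref{dress}, (S) holds for $H_0$ and for $H$. This proves theorem \ref{rational}.

\subsection{Reduction of ladder operators to one dimension}

We turn to theorem \ref{ladder}. Assume (S) or (L), so that $H=\sum_ih_i$. The coefficients of a symmetry are obtained by quadratures, and hence are finite sums of products of functions of one variable.

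Let $\mathcal E\subset\mathcal A$ be a finite-dimensional subspace invariant under $\ad_H$. Consider the operators $(1\otimes\phi)L$ in the variable $x_1$, where $L\in\mathcal E$ and $\phi$ is a linear functional on operators in the other variables. They span a finite-dimensional space. It is invariant under $\ad_{h_1}$, because
\[
[h_1,(1\otimes\phi)L]=(1\otimes\phi)[H,L]-\bigl(1\otimes(\phi\circ\ad_{H-h_1})\bigr)L.
\]
The same holds for each variable, so
\begin{equation}
\mathcal A(H)=\mathcal A(h_1)\otimes\dots\otimes\mathcal A(h_n).
\end{equation}

If all symmetries of some $h_i$ commuted with it, their leading coefficients would be constant. The $K_j$ would then be independent of $x_i$, contrary to (C2). So every $h_i$ has a symmetry that does not commute with it.

Conversely, suppose that this is so. By the Jordan decomposition of $\ad_{h_i}$, each $h_i$ has either a ladder operator $L_i$ or an operator $L_i$ with
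\begin{equation}
[h_i,L_i]\ne0,\qquad [h_i,[h_i,L_i]]=0. \label{jordan}
\end{equation}
These possibilities include the ladder, Heisenberg and conformal types of \cite{MSW2}. In both cases the action of $\ad_{h_i}$ shows that the monomials $h_i^aL_i^b$ are linearly independent. The $2n$ operators $h_i$, $L_i$ therefore give (L).

Suppose now that $H$ has $2n$ independent ladder operators. An operator satisfying \eqref{jordan} would be independent of them. To see this, project a linear relation on a generalized eigenspace of $\ad_H$, with eigenvalue $\lambda$, and apply $(\ad_H-\lambda)^b$, where $b$ is the highest power of $L_i$ present. But $2n+1$ independent symmetries would contradict $\dim\mathcal A_N=O(N^{2n})$. Hence every $h_i$ has a ladder operator.

Finally, if every $h_i$ has a ladder operator $L_i$, then the $2n$ ladder operators $L_i$, $L_i^t$ are independent. Indeed, the step and the order of $L_i^a(L_i^t)^b$ determine $a$ and $b$. This proves theorem \ref{ladder}.

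\section{Conclusion}

We have shown that, for real meromorphic potentials without real poles, Cartesian separability follows from maximal superintegrability, and also from the existence of a complete set of ladder operators. In this class, the search for such systems in any dimension and at any order reduces to a one-dimensional problem.

For rational potentials the resulting classification is complete. Apart from polynomials of degree at most two, the only superintegrable ones are the commensurate sums of the oscillator extensions associated with Hermite EOP.

Meromorphy is a hypothesis of theorems \ref{main} and \ref{ladder}. The Painlev\'e conjecture \cite{MW} suggests that it may be automatic for potentials that are smooth on all of $\R^n$, but we have not proved this. It would also be interesting to allow real poles, where Calogero-type systems appear, and to treat spaces of constant curvature.

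\section*{Appendix A. Laurent expansion at a polar hyperplane}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove proposition \ref{locus}. Near a generic point of $\Pi$, write $V=\sum_{j\ge-d}V_j(y)t^j$, with $d\ge1$ and $V_{-d}\ne0$. By quadratures, the coefficients of a symmetry are polynomials in $t^{-1}$ and $\log t$ with holomorphic coefficients.

\emph{Step 1: weights.} Put $\sigma=\max(1,d/2)$. Give weight $-1$ to $t$, weight $0$ to $y$ and $\log t$, and weight $\sigma$ to the momenta $p_t$, $p_y$. By \eqref{ad}, $-\ad_H$ raises weights by at most $\sigma+1$. Its top part $\delta$ treats $y$ and $p_y$ as parameters. For $d>2$, it is the Hamiltonian vector field of $p_t^2-V_{-d}t^{-d}$. For $d\le2$, it is the commutator with $\partial_t^2-V_{-2}t^{-2}$.

Let $L$ be a symmetry of order $N$, and $L^0$ its part of top weight. Then $\delta^kL^0=0$ for some $k$. The terms of $L^0$ of highest degree in the momenta are thus annihilated by $\partial_t^k$, and so are polynomials in $t$. Hence \emph{every symmetry of order $N$ has weight at most $\sigma N$}.

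From now on, let the principal symbol $K$ of $L$ be one of the $K_j$ that is not invariant under the reflection in $\Pi$. Since $XK=0$, the symbol $K$ is determined by its restriction to $t=0$. This restriction is therefore not even in $p_t$. It follows that $L^0$ has weight $\sigma N$ and principal symbol $K|_{t=0}$. The symmetry $[H,L]$ has order at most $N$, hence weight at most $\sigma N$, so $\delta L^0=0$.

\emph{Step 2: the leading coefficient.} If $d>2$, then near a point with $p_t=0$ and $t\ne0$, $L^0$ is a function of $p_t^2-V_{-d}t^{-d}$ and the parameters. It is then even in $p_t$, a contradiction. So $d\le2$.

Expand $L^0$ in monomials of $p_y$. Each coefficient is an ordinary differential operator, homogeneous of some weight $j\le N$, that commutes with $\partial_t^2-V_{-2}t^{-2}$. At least one has odd weight $j$ and order $j$. The Burchnall--Chaundy recursion shows that such an operator exists only if $V_{-2}=m(m+1)$ for an integer $m\ge0$ with $2m+1\le j$ \cite[lemma 3.2]{Tan}. Thus $m$ is independent of $y$ and is bounded in terms of the degrees of the $K_j$.

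\emph{Step 3: Frobenius series with operator coefficients.} Introduce a formal variable $\tau$. The operator $L(\tau)=e^{-\tau\ad_H}L$ commutes with $\partial_\tau+H$. Let $\mathcal D$ be the ring of differential operators in $(y,\tau)$ whose coefficients are formal series in $\tau$, holomorphic in $y$. It has no zero divisors. Consider the equation
\begin{equation}
\partial_t^2\Psi=(\partial_\tau-\Delta_y+V)\Psi,\qquad \Psi\in\mathcal D((t))[\log t], \label{frob}
\end{equation}
where the right-hand side is a product of operators. By the Frobenius method, its solutions are $\Psi_+A+\Psi_-A'$ with $A,A'\in\mathcal D$, where
\[
\Psi_+=t^{m+1}(1+\cdots),\qquad \Psi_-=\sum_{j\ge0}a_jt^{j-m}+\Psi_+C\log t,\qquad a_0=1,
\]
and $\Psi_+$ contains no logarithm. For $0<j<2m+1$,
\begin{equation}
j(j-2m-1)\,a_j=(\partial_\tau-\Delta_y)a_{j-2}+\sum_{i\ge-1}V_i\,a_{j-2-i}. \label{rec}
\end{equation}
For $j=2m+1$, the right-hand side of \eqref{rec} equals $(2m+1)C$. The operator $L(\tau)$ maps solutions of \eqref{frob} to solutions.

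Give $\partial_\tau$ weight $2$ and $\tau$ weight $-1$. The graded ring of $\mathcal D$ is then a commutative domain. Let $E$ denote the class of $\partial_\tau$. The top part of $\Psi_+$ is a Bessel series
\[
\Psi^0=t^{m+1}\phi\bigl((E-p_y^2)t^2\bigr).
\]
As $E$ varies, these are linearly independent functions of $t$. Hence no nonzero differential operator in $t$ with coefficients independent of $E$ annihilates $\Psi^0$. Taking top parts, we see that no nonzero operator free of $\partial_\tau$ and $\log t$, and of finite weight, annihilates $\Psi_+$.

For $k\ge1$, $\ad_H^kL$ has order at most $N+k-1$. By step 1, the top part of $L(\tau)$ is therefore $L^0$.

Let $b$ be the degree of $L(\tau)$ in $\log t$. By what we have just seen, $L(\tau)^2\Psi_+$ has degree $2b$ in $\log t$. Solutions of \eqref{frob} have degree at most one, so $b=0$.

Suppose that $C\ne0$. The solution $L(\tau)\Psi_+$ contains no logarithm, so it equals $\Psi_+A$. Taking top parts gives $L^0\Psi^0=A^0\Psi^0$, with $A^0$ independent of $t$ and possibly zero. The series $\Psi^0$ has a definite parity in $t$. The part of $L^0$ that is odd under $t\to-t$ must then annihilate $\Psi^0$. By step 2 this part is nonzero, a contradiction. Hence $C=0$.

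\emph{Step 4: the odd coefficients.} We argue as in \cite{DG}. Suppose that $V_{2k-1}$, with $0\le k\le m$, is the first nonzero coefficient of odd index. The factor on the left of \eqref{rec} is negative. By induction, for indices below $2m+1$:
\begin{itemize}
\item the leading term of $a_{2i}$ in $\partial_\tau$ is a positive multiple of $(-\partial_\tau)^i$;
\item $a_j=0$ for odd $j<2k+1$;
\item the leading term of $a_{2k+1+2i}$ is a negative multiple of $V_{2k-1}(-\partial_\tau)^i$.
\end{itemize}
The leading term of $C$ is then a positive multiple of $V_{2k-1}(-\partial_\tau)^{m-k}$, contrary to $C=0$. Thus $V_{-1}=V_1=\dots=V_{2m-1}=0$. Since $\Pi$ is polar, $m\ge1$. This proves proposition \ref{locus}.

\section*{Appendix B. Two classes of classical potentials}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Exponential potentials: proof of lemma \ref{expo}}

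\emph{Step 1: a special case.} Let $W$ be as in (b) and of the form $e^{x_1}B(x_2,\dots,x_n)$. Suppose that it is classically superintegrable. By passing to a limit of real translates and multiplying by a constant, we may assume that $B(0)=-1$ and $|B|\le1$ at real points. The $x_1$-axis is then invariant. On it the energy is $p_1^2+e^{x_1}$, so its orbits come from $x_1=-\infty$ and return there.

The force decays exponentially in that direction. Nearby real orbits therefore have an incoming and an outgoing free asymptote. This defines a smooth scattering map $\Sigma$ on an open subset of the $(2n-1)$-dimensional space of lines equipped with a momentum $P$. It preserves $|P|$ and is symplectic on each level of $|P|$.

By (K) and downward induction on the degree in $p$, each integral has the form
\[
F=F^0+O\bigl(e^{x_1}(1+|x|)^C\bigr)\qquad(x\in\R^n,\ x_1\le0),
\]
with similar estimates for its derivatives. Here $F^0$ is a polynomial with $XF^0=0$ and the same leading term as $F$. We obtain $2n-1$ algebraically independent rational functions on the space of lines, all preserved by $\Sigma$. Hence $\Sigma$ is an algebraic map near a generic line.

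Let $g_{a,b}$ translate $x_1$ by $a$ and multiply momenta by $b$. The form of $W$ shows that $\Sigma$ commutes with $g_{a,b}$ when $b=e^{a/2}$. This curve is transcendental and $\Sigma$ is algebraic, so they commute for all $(a,b)$ near $(0,1)$. In particular, $\Sigma$ commutes with the translations along $x_1$, which are generated by $P_1$. Therefore $P_1-P_1\circ\Sigma$ is locally constant on each level of $|P|$.

On the axis this constant is $2|P|$. That value is possible only if the incoming momentum is parallel to the axis. Since $n\ge2$, nearby lines give a contradiction.

This also proves (a), because a complex rotation and a dilation turn $e^{\xi\cdot x}$ into $e^{x_1}$.

\emph{Step 2: reduction to the special case.} Let $W=e^{x_1}B(x)$ be as in (b), and suppose that it is classically superintegrable. Let $e_1$ be the first basis vector, and put
\[
\beta(t)=\sup_{x\in\R^n}|B(x-{\rm i}te_1)|.
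\]
The function $\log\beta$ is convex by the three-lines theorem, and even because $B$ is real. Let $a\ge0$ be its limiting slope as $t\to+\infty$.

Choose real points $x_t$ with $|B(x_t-{\rm i}te_1)|\ge\beta(t)/2$. By the Phragm\'en--Lindel\"of theorem, the functions $B(x+x_t-{\rm i}te_1)/\beta(t)$ are bounded by $e^{2|\Im x|}$. Along a sequence $t\to+\infty$, they converge to some $B_\infty\ne0$ with $|B_\infty(x-{\rm i}se_1)|\le e^{as}$ for all real $x$ and $s$. By Liouville's theorem, $B_\infty=e^{{\rm i}ax_1}B'(x_2,\dots,x_n)$.

Repeat this limiting procedure in $x_2,\dots,x_n$. We obtain a classically superintegrable potential $e^{\xi\cdot x}$ with $\xi=(1+{\rm i}a,{\rm i}\eta)$ and $\eta\in\R^{n-1}$. By (a), $\xi\cdot\xi=0$, and the imaginary part of this equation gives $a=0$. Then $\beta$ is constant, so $B$ is independent of $x_1$. Step 1 now gives a contradiction.

\subsection*{Homogeneous polynomials: proof of lemma \ref{poly}}

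Suppose that such a polynomial $W$ is classically superintegrable. Its integrals are polynomials, by (K). For generic $E\ne0$, the energy surface $Z=\{p^2-W=E\}\subset\C^{2n}$ is smooth and irreducible, and it carries $2n-2$ algebraically independent integrals. We first show that the action is an elementary integral on the generic orbit, and then specialize to a straight-line orbit.

\emph{Step 1: the generic orbit.} Since $n\ge2$, the equation of $Z$ can be solved rationally for $p_1-{\rm i}p_2$. The field of rational integrals on $Z$ has transcendence degree $2n-2$ and is algebraically closed in $\C(Z)$. We can therefore choose a Zariski open set $Z^\circ\subset Z$, isomorphic to a Zariski open subset of $\C^{2n-1}$, and a morphism $Z^\circ\to Y$ whose fibres are connected curves contained in orbits. After shrinking $Y$, we may assume that this is a locally trivial fibration with a finite unramified multisection.

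Let $\alpha=p\cdot dx$. The field $D_W$ lies in the kernel of $d\alpha|_Z$. By Stokes' theorem, the periods of $\alpha$ on the fibres are thus locally constant on $Y$.

For $z\in Z^\circ$, let $\Phi(z)$ be the mean of the integrals of $\alpha$, taken along the fibre, from the points of the multisection to $z$. The branches of $\Phi$ differ by constants. So $d\Phi$ is a closed holomorphic form on $Z^\circ$ that agrees with $\alpha$ on the fibres.

The first cohomology of a Zariski open subset of affine space is spanned by forms $dg/g$, with $g$ regular and invertible. Hence some combination $\alpha-\sum_jc_j\,dg_j/g_j$, with constants $c_j$, has no periods on the fibres. On each fibre it is the differential of a rational function with poles of bounded order. Finding this function is a linear algebraic problem, so it can be solved over $\C(Y)$. We obtain $f\in\C(Z)$ such that
\begin{equation}
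\alpha(D_W)=D_Wf+\sum_jc_j\frac{D_Wg_j}{g_j}. \label{elem}
\end{equation}

\emph{Step 2: a straight-line orbit.} Let $e$ maximize $|W|$ on the real unit sphere. Then $W(e)\ne0$ and $\nabla W(e)$ is parallel to $e$. The curve
\[
x=se,\qquad p=qe,\qquad q^2=E+W(e)s^d
\]
is therefore an orbit in $Z$.

Near a point of this orbit with $q\ne0$, use the coordinates $(u,s)$ on $Z$. Here $s=e\cdot x$, and $u\in\C^{2n-2}$ consists of algebraic coordinates on a section $s={\rm const}$, centred at that point and extended as constants along orbits. The polynomial integrals are $2n-2$ independent algebraic functions of $u$. So the $u_i$ are algebraic over $\C(Z)$, and $f$ and the $g_j$ are algebraic functions of $(u,s)$. In these coordinates $D_W$ is a multiple of $\partial_s$.

Put $u=\varepsilon u_0$ with $u_0$ generic, and expand $f$ and the $g_j$ in Laurent series in $\varepsilon$. Their coefficients are algebraic functions of $s$. After division by $D_Ws$, the constant term of \eqref{elem} reads
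\begin{equation}
\sqrt{E+W(e)s^d}=f_0'(s)+\sum_jc_j\frac{g_{j0}'(s)}{g_{j0}(s)},
\end{equation}
where $f_0$ is the constant term of $f$ and $g_{j0}$ is the leading coefficient of $g_j$. The left-hand side thus has an elementary primitive. By Chebyshev's theorem on binomial differentials, this requires $1/d$ or $1/d+1/2$ to be an integer, which is false for $d\ge3$. This proves lemma \ref{poly}.

\end{document}
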